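# Large strange attractors near a Bykov network: a short proof without rank-one theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues proved that unfolding a Bykov attractor with large twisting number produces, for a positive-measure set of parameters, a strange attractor with a unique SRB measure that describes almost every orbit. His proof invokes the rank-one theory of Wang and Young. We give a direct proof that includes the parameter exclusion, the construction of the measure and the basin problem. It has one inductive hypothesis and constructs no critical points. It also shows that the proportion of good parameters tends to one as the twisting number grows.

## 1. Introduction

### The theorem

Rodrigues [R] studies vector fields on $S^3$ that unfold an attracting network between two saddle-foci $O_1,O_2$. Their eigenvalues are $E_1,\,-C_1\pm i\omega_1$ and $-C_2,\,E_2\pm i\omega_2$, with $\delta_i=C_i/E_i>1$. His hypotheses (P1)–(P8) enter only through the return map to a thin cross-section $\Sigma=(\mathbb R/2\pi\mathbb Z)\times[-\varepsilon,\varepsilon]$. This map has two parts.

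- The global map is $(X,Y)=(x+\xi_0+\lambda\Phi_1(x,y),\ y+\lambda\Phi_2(x,y))$. Here the $\Phi_i$ are $C^3$, $\Phi_2>0$, and $\ln\Phi_2(\cdot,0)$ is a Morse function.
- The passages near $O_1$ and $O_2$ are joined by the identity. In the standard coordinates [D, OS] in which (P8) is stated, each acts on an angle $\vartheta$ and a distance $s$ by
$$(\vartheta,\ln s)\mapsto\big(\vartheta-(\omega_i/E_i)\ln s,\ \delta_i\ln s\big)+O(s^{\sigma_0}),\qquad \sigma_0>0 .$$
The remainder bound also holds for two derivatives in $(\vartheta,\ln s,\lambda)$.

Put $\delta=\delta_1\delta_2$, and let $K=\omega_1/E_1+\delta_1\omega_2/E_2$ be the twisting number. The composition is
$$\mathcal F_\lambda(x,y)=\big(X-K\ln|Y|+U_1,\ \operatorname{sgn}(Y)\,|Y|^\delta e^{U_2}\big),\tag{1}$$
where $U_i=O(|Y|^{\sigma_0})$ together with two derivatives in $(X,\ln|Y|,\lambda)$.

We use the definitions of [R, §2]. An *attractor* is a set $\bigcap_n F^n(\overline U)$, where $U$ is open and $F(\overline U)\subset U$. It is *irreducible* if it is not a union of two or more disjoint attractors. It is *strange* if almost every point of $U$ has a positive Lyapunov exponent. An *SRB measure* is an invariant probability with a positive exponent and absolutely continuous conditional measures on unstable manifolds.

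**Theorem 1.** *There is $K_0$, depending only on $\Phi_2(\cdot,0)$, such that for $K>K_0$ there is a set $\Delta$ of parameters with*
$$\liminf_{r\to0}\ |\Delta\cap[0,r]|/r\ \ge\ 1-4K^{-1/700}>0$$
*and the following properties. For $\lambda\in\Delta$, the map $\mathcal F_\lambda$ has an irreducible strange attractor carrying a unique SRB measure $\nu$. This measure is ergodic, and its support projects onto the whole circle. Lebesgue-almost every point of $\Sigma$ is asymptotically distributed according to $\nu$ and has Lyapunov exponent at least $0.99\log K$.*

This contains the main theorem of [R], Theorem B.

### Previous work

The proof in [R], the only one I know, checks seven hypotheses and then applies the theory of Wang and Young [WY1, WY2]. Those two papers, over 120 pages together, contain the difficulty. They extend work of Benedicks with Carleson, Young and Viana [BC, BY, BV].

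For Hénon-like maps there are two other routes, both long. Takahasi [T1] defines critical points without induction and proves derivative growth, but does not construct the measure. Berger [Be] uses puzzle pieces and obtains a physical SRB measure. Burguet [Bu] obtains SRB measures on surfaces once large exponents are known. For circle maps $x+a+K\phi(x)$, Takahasi [T2] showed that the measure of the good parameters tends to one. We use none of these results.

### What is new

The contribution is the proof, which makes three simplifications.

1. The construction of critical points, their continuation in the parameter and the search for binding points are replaced by a two-point inequality (Lemma 3).
2. One covering lemma (Lemma 5) bounds both the excluded parameters and the bad initial points. The basin problem then reduces to Borel–Cantelli and a density point.
3. One explicit Lipschitz function (Lemma 2) locates the folds and gives a stable foliation with Lipschitz holonomy.

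The explicit bounds on the density and the exponent are by-products. The argument needs $K$ large, as the theorem does, so it does not cover the Hénon family.

Several ideas are borrowed. Contracted directions, binding, and the scarcity of critical points under strong dissipation come from [BC]. Imposing growth on all critical objects of a given order follows [T1]. Counting bad parameters by return depths follows Tsujii [Ts]. Defining criticality by growth inequalities is in the spirit of [PR, CP]. The use of hyperbolic times in §8 follows [ABV].

Besides textbook measure and ergodic theory, we use three classical facts about $C^2$ surface diffeomorphisms. They appear only in the last two paragraphs of the proof.

- **(F1)** (Pesin; see [LY].) For an invariant measure with one positive and one negative exponent, the set $W^u(z)$ of points whose backward orbits approach that of $z$ exponentially is an immersed curve for almost every $z$.
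- **(F2)** [LY]. The unstable conditional measures of an SRB measure are equivalent to arc length, and almost all its ergodic components are SRB.
- **(F3)** [PS]. The generic points of an ergodic SRB measure with no zero exponent have positive area.

## 2. Reduction to a model

Let $\mathbb T=\mathbb R/\mathbb Z$ and $M=\mathbb T\times[-1,1]$. Let $\phi:\mathbb T\to\mathbb R$ be a $C^2$ Morse function. Consider injective maps
$$F_a(x,y)=(x+a+K\phi(x),\,0)+R(x,y,a),\qquad a\in[0,1],\tag{2}$$
where $R$ is $C^2$ on $\mathbb T\times[-2,2]\times[0,1]$ and
$$|R|,\ \|DR\|,\ \|D^2R\|\le b,\qquad |\det DF_a|\ge b^{p}.$$

**Theorem 2.** *Let $K\ge K_0(\phi)$ and $0<b\le b_0(\phi,K,p)$. For all $a$ outside a set of measure at most $K^{-1/700}$, the map $F_a$ has a unique SRB measure $\nu$ in $M$. It is ergodic, and its support projects onto $\mathbb T$. Almost every $z\in M$ is generic for $\nu$ and satisfies $\lim\frac1n\log\|DF_a^n(z)\|\ge0.99\log K$.*

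*Proof of Theorem 1 from Theorem 2.* Put $\delta'=(\delta-1)/2$. For a large integer $n$, substitute
$$x=2\pi\bar x,\qquad y=\lambda^{1+\delta'}\bar y,\qquad \xi_0-K\ln\lambda=2\pi(n+a).$$
Differentiation in $a$ preserves powers of $\lambda$. So in the $C^2$ norm in $(\bar x,\bar y,a)$, for $|\bar y|\le2$,
$$\ln Y=\ln\lambda+\ln\Phi_2(x,0)+O(\lambda^{\delta'}),\qquad U_i=O(\lambda^{\sigma_0}),\qquad Y^\delta/\lambda^{1+\delta'}=O(\lambda^{\delta'}).$$
Thus (1) takes the form (2), with $\phi(\bar x)=-\frac1{2\pi}\ln\Phi_2(2\pi\bar x,0)$ and $R=O(\lambda^{2c_0})$, where $2c_0=\min(1,\delta',\sigma_0)$.

A return map is injective, and the Jacobian of (1) is comparable to $Y^{\delta-1}\asymp\lambda^{\delta-1}$. Let $\lambda_n$ be the value of $\lambda$ at $a=0$. Theorem 2 then applies for all large $n$, with $b=\lambda_n^{c_0}$ and $p=\delta/c_0$. On $[\lambda_{n+1},\lambda_n]$, both $\lambda$ and $|d\lambda/da|$ vary by a factor $e^{2\pi/K}\le2$. This gives the density bound.

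The attractor $\Omega=\bigcap_j F_a^j(M)$ is strange by Theorem 2. It is connected, hence irreducible.

It remains to see that almost every orbit in $\Sigma$ enters $M$. Since $\Sigma$ is thin, the new height $y'$ satisfies $|y'|\le|Y|/2$. While $Y<0$ we have $|y'|\le|y|/2$, so eventually $Y\ge0$. Orbits that hit $Y=0$ form a null set. Once $Y>0$, we have $0<y'\le(y+\lambda\max\Phi_2)/2$ at every step. So eventually $y=O(\lambda)$, and one step later $y=O(\lambda^\delta)$, which lies in $M$. Finally, preimages of null sets are null. ∎

The rest of the paper proves Theorem 2.

## 3. Notation and two linear lemmas

Put $f(x)=x+K\phi(x)$ and $L=2K(1+\|\phi'\|_\infty+\|\phi''\|_\infty)$. Define an integer $N$ and numbers $\gamma,\beta$ by
$$L^{-20(N+1)}<b\le L^{-20N},\qquad \gamma=L^{-2N},\qquad \beta=2Lb\le\gamma^9 .$$
The letter $C$ denotes constants that depend only on $\phi$. We take $L$ large in terms of $\phi$, and $N\ge10^5$ large in terms of $p$. Differences of nearby points are taken in the universal cover. For a subset $E$ of the line or circle, $|E|$ is its outer Lebesgue measure.

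Write $v=(v^x,v^y)$, $e=(1,0)$ and $v\wedge w=v^xw^y-v^yw^x$. The map $(z,a)\mapsto(F_az,a)$ has first and second derivatives bounded by $L$. Those of the vertical component of $F$ are bounded by $b$. Also $|\partial_yF|\le b$, $|\partial_aF-e|\le b$ and $|\det DF_a|\le Lb$.

Call a vector $\eta$ an *error of size $s$* if $|\eta|\le Ls$ and $|\eta^y|\le bs$. For such $\eta$ and $A=DF_a(z)$, expanding the wedge product gives
$$|Av\wedge(Aw+\eta)|\le\beta\,(|v\wedge w|+s|v|).\tag{3}$$

For $P=(z,a)\in M\times[0,1]$, write
$$z_j=(x_j,y_j)=F_a^jz,\qquad A_j=DF_a(z_j),\qquad w_j=DF_a^j(z)e .$$
We call $P$ **$n$-good** if $|w_j|\ge L^{0.99j}$ for $0\le j\le n$.

**Lemma 1.** *Let $n\ge1$, and suppose $|w_j|\ge\frac12L^{0.99j}$ for $j\le n$. Then*
$$\|DF_a^{n-i}(z_i)\|\le L^{-i/2}|w_n|\qquad(1\le i\le n).$$
*Consequently $|\partial_yz_n|+|\partial_az_n|\le CL^{-1/2}|w_n|$.*

*Proof.* Take a unit vector at $z_i$, and write its image at $z_l$ as $c_lw_l+\zeta_l$ with $\zeta_l\perp w_l$. Since areas contract, $|\zeta_l|\le|w_i|/|w_l|\le L^i/|w_l|$. Also $|c_i|\le1/|w_i|$ and $|c_{l+1}-c_l|\le L|\zeta_l|/|w_{l+1}|$. So the length of the image at $z_n$, divided by $|w_n|$, is at most
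$$\frac1{|w_i|}+\sum_{l=i}^{n-1}\frac{L^{i+1}}{|w_l||w_{l+1}|}+\frac{L^i}{|w_n|^2}\le CL^{0.01-0.98i}\le L^{-i/2}.$$
The last claim follows from $\partial_yz_n=DF^{n-1}(z_1)\partial_yF$ and $\partial_az_n=\sum_{i=1}^nDF^{n-i}(z_i)\,\partial_aF(z_{i-1})$. ∎

Let $\|\cdot\|_*$ denote the supremum norm plus the Lipschitz constant. This norm is submultiplicative.

**Lemma 2.** *There is a function $\sigma$ on $M\times[0,1]$ with $\|\sigma\|_*\le\gamma$ and the following property. If $k\ge1$ and $|w_j|\ge1$ for $j\le k$, then $|DF_a^k(z)(\sigma(z,a),1)|\le\gamma^k$.*

*Proof.* Let $w^\perp$ be $w$ rotated by $\pi/2$. Define $\sigma=\sum_{k\ge0}\tau_k$, where
$$\tau_k=-\frac{\det DF_a^k(z)\ \langle A_kw_k^\perp,w_{k+1}\rangle}{\max(1,|w_k|^2)\,\max(1,|w_{k+1}|^2)} .$$
By the chain rule, $A_k$ and $w_k$ have $\|\cdot\|_*$-norm at most $L^{2k+2}$, and $\|\det DF^k\|_*\le(L^2b)^k$. For $k=0$ we have $\|A_0w_0^\perp\|_*\le2b$. Hence $\|\tau_k\|_*\le(L^{40}b)^{\max(k,1)}\le\gamma^{4(k+1)}$, which bounds $\|\sigma\|_*$.

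Put $\sigma_k=\sum_{j<k}\tau_j$. If $|w_j|\ge1$ for $j\le k$, then
$$DF^k(\sigma_k,1)=\det DF^k\cdot w_k^\perp/|w_k|^2 .$$
This follows by induction: $\tau_j$ cancels the component along $w_{j+1}$, and the wedge product with $w_{j+1}$ determines the other component. Therefore $|DF^k(\sigma,1)|\le(Lb)^k+2\gamma^{4(k+1)}L^k\le\gamma^k$. ∎

## 4. Critical states

A *state* is a triple $(a,z,v)$, where $z\in M$ and $v$ is a unit vector with $v^x>0$ and $|v^y|\le b$. Write $v_j=DF_a^j(z)v$. The *image* of the state is $(F_az,a)$.

The state *has an $m$-past* if $z\in F_a^m(M)$ and $|v_{-j}|\le1$ for $0\le j\le m$. It is **$k$-critical** if it has a $\lfloor k/N\rfloor$-past and $|v_j|\le L^{j/4}$ for $0\le j\le k$. A $k$-critical state is $j$-critical for every $j\le k$.

Our only inductive hypothesis is membership in the set
$$\mathcal A_n=\{a:\ \text{for all }k\le n,\text{ every $k$-critical state }(a,z,v)\text{ has a $k$-good image}\}.$$
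Note that $\mathcal A_0=[0,1]$.

Define the *fold function* $h$ of a state by
$$v_1=he+v_1^y\,(\sigma(z_1,a),1).$$
If the image is $k$-good, applying $DF_a^k(z_1)$ and Lemma 2 gives
$$|h|\le L^{-0.99k}(|v_{k+1}|+1).\tag{4}$$
Explicitly, $h=f'(x)+g$, where
$$g=(v^x-1)f'(x)+\langle D_zR\,v,\ (1,-\sigma(z_1,a))\rangle .$$
Since $v^x=\sqrt{1-(v^y)^2}$, we have $\|g\|_*\le CLb\le\gamma^9$ on the set of states.

**Lemma 3.** *The states with an $m$-past can be divided into at most $CL^{15m}$ classes with the following property. For two states in one class, put $\xi=|x-x'|$ and $\alpha=|a-a'|$. Then*
$$|v\wedge(z'-z)|\le C(\xi^2+\alpha+\gamma^m),\tag{5}$$
$$\xi\le CL^{-1}(|h|+|h'|)+\gamma\alpha+\gamma^{m+1}.\tag{6}$$

*Proof.* Since $\phi$ is Morse, $\mathbb T$ splits into at most $C$ short arcs, on each of which either $|f'|\ge L/C$ throughout or $|f''|\ge L/C$ throughout. Partition $M\times[0,1]$ into at most $CL^{15m}$ boxes of diameter at most $L^{-5m}$. The class of a state is given by the arc containing $x$ and the box containing $(z_{-m},a)$.

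We first prove (5) together with
$$|z-z'|+|v-v'|\le C(\xi+\alpha+\gamma^m).\tag{7}$$
Both are trivial for $m=0$, so let $m\ge1$. For $0\le j\le m$ put
$$D_j=z'_{-j}-z_{-j},\qquad \kappa_j=|v_{-j}\wedge D_j|,\qquad \theta_j=|v_{-j}\wedge v'_{-j}|,\qquad Z=\max_j\gamma^j|D_j|.$$
Then $|D_j|\le L^{-4m}$. Taylor's formula and (3) give
$$\kappa_{j-1}\le\beta(\kappa_j+|D_j|^2+\alpha),\qquad \theta_{j-1}\le\beta(\theta_j+|D_j|+\alpha).\tag{8}$$
Downward induction from $j=m$ yields
$$\gamma^j\kappa_j\le L^{-4m}(\gamma^m+Z)+\gamma^j\alpha .$$

Write $D_j=cv_{-j}+\zeta$ with $\zeta\perp v_{-j}$. Since $|v_{-j}|\ge L^{-j}$, we have $|\zeta|\le L^j\kappa_j$. Taylor's formula for $F^j$, whose second derivative is at most $L^{2j}$, gives $|D_0-cv|\le L^{2j}(\kappa_j+|D_j|^2+\alpha)$. Since $|v_{-j}|\le1$, it follows that
$$|D_j|\le|c|+|\zeta|\le|D_0|+2L^{2j}(\kappa_j+|D_j|^2+\alpha).$$
Also $|D_0|\le2\xi+2\kappa_0$, because $v$ is almost horizontal. Multiplying by $\gamma^j$ and taking the maximum, we get
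$$Z\le2\xi+6\alpha+6L^{-2m}(\gamma^m+Z).$$
So $Z\le C(\xi+\alpha+\gamma^m)$.

Now insert $|D_j|\le\gamma^{-j}Z$ in (8) and iterate. This gives $\kappa_0\le\gamma^m+Z^2+\alpha$ and $\theta_0\le\gamma^m+Z+\alpha$. Since $|v-v'|\le2\theta_0$, both (5) and (7) follow.

On an arc where $|f'|\ge L/C$, we have $|h|\ge L/(2C)$, so (6) is trivial. On the other arcs, (7) gives
$$L\xi/C\le|f'(x)-f'(x')|\le|h|+|h'|+C\gamma^9(\xi+\alpha+\gamma^m),$$
which implies (6). ∎

## 5. Distortion and covering

A time $t\ge0$ is a *record* of $P$ if $|w_j|\le L^{(j-t)/4}|w_t|$ for all $j\le t$. List the records as $0=t_0<t_1<\cdots$, with $t_{i+1}=\infty$ if $t_i$ is the last. Put
$$q_i=t_{i+1}-t_i,\qquad W_i=|w_{t_i}|\ge1,\qquad r_i=\frac{W_{i+1}}{W_iL^{q_i}}\le1\quad(\text{if }q_i<\infty).$$
By definition,
$$|w_j|\le L^{(j-t_i)/4}W_i\qquad\text{for all }j<t_{i+1}.\tag{9}$$
So $S_i=(a,z_{t_i},\pm w_{t_i}/W_i)$ is a state with a $t_i$-past. It is $k$-critical whenever $k<q_i$ and $k<N(t_i+1)$. Since $W_i\le L^{t_i}$, (9) also shows:
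$$\text{if $P$ is $j$-good and $j<t_{i+1}$, then } j\le2t_i.\tag{10}$$

**Lemma 4.** *There is a constant $c\in(0,\frac1{10})$ with the following property. Let $t=t_i$ be a record of $P$. Suppose that either $V=(1,0,0)$, or $P$ is $t$-good and $|V-(1,0,1)|\le1/L$. Consider a segment $P+uV$ in $M\times[0,1]$, with $u$ between $0$ and $\ell$, where*
$$|\ell|\sum_{l<i}W_l/r_l\le c .$$
*Then along the segment, with dots denoting $d/du$,*
$$|\dot z_j|\le4|w_j(P)|\quad(j\le t),\qquad|\dot x_t|\ge W_i/4 .$$

*Proof.* The numbers $t_l,W_l,r_l$ refer to $P$ throughout. Work on the maximal initial subsegment on which $|w_j|/|w_j(P)|\in[\frac12,2]$ for all $j\le t$.

There we have $|\dot z_j-w_j|\le|w_j|/4$. This is trivial in the first case, and follows from Lemma 1 in the second. Hence $\dot A_jv$ is an error of size $C|w_j||v|$ for every $v$, and (3) gives
$$|w_{j+1}\wedge\dot w_{j+1}|\le\beta\,(|w_j\wedge\dot w_j|+C|w_j|^3).$$
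Since $\dot w_0=0$, (9) yields $|w_{t_l}\wedge\dot w_{t_l}|\le C\beta W_l^3$.

Fix $l<i$ and put $v_j=w_{t_l+j}/|w_{t_l}|$. The last bound gives $|\dot v_0|\le W_l$. By (9),
$$|\dot v_{j+1}|\le L|\dot v_j|+CLW_lL^{j/2}\qquad(j<q_l).$$
So $|\dot v_j|\le CL^jW_l$ for $j\le q_l$. On the other hand, $|v_j|\ge L^{j-q_l}|v_{q_l}|\ge r_lL^j/4$. The logarithmic derivative of $|v_j|$ is therefore at most $CW_l/r_l$ in absolute value.

Each $|w_j|$ with $j\le t$ is a product of such factors, at most one for each $l<i$. So for small $c$ the ratios $|w_j|/|w_j(P)|$ stay in $[\frac23,\frac32]$, and the subsegment is the whole segment. The conclusions follow, using $|w_t^y|\le4b|w_t|$. ∎

Define
$$\rho_i=c\Big/\Big(W_i+\sum_{l<i}W_l/r_l\Big).$$
If $|\ell|\le\rho_i$ in Lemma 4, then $x_t$ moves by less than $1/2$. So the distance on $\mathbb T$ satisfies
$$|x_t(P+\ell V)-x_t(P)|\ge W_i|\ell|/4.\tag{11}$$

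Call $P$ **$n$-bad** if $|w_n|<L^{0.99n}$ and $\min(t_{i+1},n)\le N(t_i+1)$ for every record $t_i$. By (10), a point that is $(n-1)$-good but not $n$-good is $n$-bad.

**Lemma 5.** *Let $n\ge1$ and $E\subset[0,1]$. For each $u\in E$, let $P_u$ be an $n$-bad point with parameter $a_u\in\mathcal A_{n-1}$. Assume that $|a_u-a_{u'}|\le|u-u'|$. Assume also that*
$$|x_{t_i}(P_u)-x_{t_i}(P_{u'})|\ge\tfrac14W_i|u-u'|-L^{-n/100}\tag{S}$$
*whenever $t_i<n$ and $|u-u'|\le\rho_i$, where $t_i,W_i,\rho_i$ belong to $P_u$. Then $|E|\le L^{-n/500}$.*

*Proof.* **Step 1: loss of growth makes $h$ small.** Fix $u$. The numbers $d_j=|w_j|L^{-j}$ are nonincreasing, and $d_{t_i}=r_0\cdots r_{i-1}$. Let $s$ be the last index with $d_{t_s}\ge L^{-n/100}$. Then $t_s<n$. Redefine $r_s=L^{-n/100}/d_{t_s}$, which leaves $\rho_0,\dots,\rho_s$ unchanged. Now
$$r_0\cdots r_s=L^{-n/100},\qquad L^{-n/100}\le r_i\le1 .$$

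For each $i\le s$ there is an integer $0\le k_i<q_i$ such that the vector $v$ of $S_i$ satisfies
$$L^{-3(k_i+1)/4}\le r_i\le L^{-3k_i/4},\qquad |v_{k_i+1}|\le r_iL^{k_i+1}.\tag{12}$$
For $i<s$, take $k_i=q_i-1$. For $i=s$, choose $k_s$ to satisfy the first pair of inequalities. If $q_s>k_s+1$, the last inequality follows from (9). Otherwise the maximality of $s$ gives $L^{q_s/4}\le|v_{q_s}|<r_sL^{q_s}$. This forces $q_s=k_s+1$, and (12) again holds.

By (12), $k_i<n$. Hence $k_i<\min(t_{i+1},n)\le N(t_i+1)$, so $S_i$ is $k_i$-critical. Its image is $k_i$-good because $a_u\in\mathcal A_{n-1}$. By (4) and (12),
$$|h(S_i)|\le2L\,r_iL^{k_i/100}.\tag{13}$$

**Step 2: types.** The *type* of $u$ consists of the times $t_0,\dots,t_s$, the integer $k_s$, and the integers $\lfloor\log_2(1/d_{t_i})\rfloor$ for $i\le s$. These last integers form a nondecreasing sequence in $[0,n\log_2L]$. So the number of types is at most
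$$2^n\,n\binom{n+\lfloor n\log_2L\rfloor}{n}\le(C\log L)^n .$$
Let $E'$ be the set of $u$ of one type. On $E'$, each of $W_i,r_i,\rho_i$ varies by a factor of at most $8$. Replace each by its infimum over $E'$.

**Step 3: covering one type.** Let $i\le s$, and let $J$ be an interval of length $\rho_i$. Apply Lemma 3 with $m=\lfloor k_i/N\rfloor$. There are at most $CL^{k_i/100}$ classes, and $\gamma^{m+1}\le L^{-2(k_i+1)}\le r_i$.

Suppose that $u,u'\in E'\cap J$ have their states $S_i$ in the same class. Then (S), (6) and (13) give
$$\tfrac14W_i|u-u'|-r_i\le Cr_iL^{k_i/100}+\gamma|u-u'| .$$
So $|u-u'|\le CL^{k_i/100}r_i/W_i$. By (12), $L^{k_i/50}\le r_i^{-0.03}$. Therefore $E'\cap J$ is covered by at most $Cr_i^{-0.03}$ intervals of length $\min(\rho_i,r_i/W_i)$.

For $i<s$ we have $1/\rho_{i+1}\le C(1/\rho_i+W_i/r_i+W_{i+1})$. So each of these intervals is covered by at most $C(1+r_iW_{i+1}/W_i)$ intervals of length $\rho_{i+1}$. Also $W_i/W_{i+1}\le CL^{-q_i/4}\le Cr_i^{1/3}$.

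Let $\mathcal N_i$ be the least number of intervals of length $\rho_i$ that cover $E'$. Then $\mathcal N_0/W_0\le C$, and
$$\frac{\mathcal N_{i+1}}{W_{i+1}}\le Cr_i^{-0.03}\Big(\frac{W_i}{W_{i+1}}+r_i\Big)\frac{\mathcal N_i}{W_i}\le Cr_i^{0.3}\,\frac{\mathcal N_i}{W_i}.$$
The cover at $i=s$ now gives
$$|E'|\le Cr_s^{0.97}\,\mathcal N_s/W_s\le C^n(r_0\cdots r_s)^{0.3}\le C^nL^{-0.003n}.$$
Summing over types, $|E|\le(C\log L)^nL^{-0.003n}\le L^{-n/500}$. ∎

## 6. Parameter exclusion

**Proposition 6.** *For every $n\ge1$, $\ |\mathcal A_{n-1}\setminus\mathcal A_n|\le L^{-n/600}$.*

*Proof.* For each $a\in\mathcal A_{n-1}\setminus\mathcal A_n$, choose an $n$-critical state $(a,z,v)$ whose image $P_a$ is not $n$-good. No regularity of this choice is needed. The point $P_a$ is $(n-1)$-good, hence $n$-bad. By (4) with $k=n-1$, we have $|h|\le2L\cdot L^{-0.74n}$.

Sort the parameters by the class of the chosen state, with $m=\lfloor n/N\rfloor$. It suffices to verify (S) within each class, with $u=a$. Lemma 5 then bounds the total measure by $CL^{15n/N}L^{-n/500}\le L^{-n/600}$.

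Take two chosen states $(a,z,v)$ and $(a',z',v')$ in one class. Let $t=t_i<n$ be a record of $P_a$ with $\alpha=|a-a'|\le\rho_i$. We may assume $\alpha>L^{-1.01n}$, since otherwise the right side of (S) is negative. As $\gamma^{m+1}\le L^{-2n}\le\alpha$, (6) and then (5) give
$$|x-x'|\le L^{-0.7n}+\gamma\alpha,\qquad |v'\wedge(z-z')|\le C\alpha/\gamma .$$

Slide $z'$ along $v'$ to a point $\tilde z=z'+\tau v'$ with $|\tau|\le2L^{-0.7n}$ and $|\tilde x-x|\le\gamma\alpha$. Sliding does not change the wedge product with $v'$, so $|\tilde y-y|\le C\alpha/\gamma$. Hence
$$|F_{a'}\tilde z-F_az-(a'-a)e|\le L\gamma\alpha+Cb\alpha/\gamma+b\alpha\le\alpha/L .$$
Thus $\tilde P=(F_{a'}\tilde z,a')$ equals $P_a+(a'-a)V$ for some $V$ with $|V-(1,0,1)|\le1/L$. By (11),
$$|x_t(\tilde P)-x_t(P_a)|\ge W_i\alpha/4 .$$

It remains to compare $\tilde P$ with $P_{a'}$. Put $D_j=F_{a'}^j\tilde z-F_{a'}^jz'$. We claim that $|D_j|\le2|\tau|L^{j/3}$ for $j\le n$. If this holds for all indices below $j$, then Taylor's formula gives
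$$|D_j-\tau v'_j|\le\sum_{l<j}L^{j-l}|D_l|^2\le8\tau^2L^j\le|\tau|L^{j/3}.$$
Since $|v'_j|\le L^{j/4}$, the claim follows by induction. In particular $|D_{t+1}|\le L^{-n/100}$, which proves (S). ∎

The complement of $\bigcap_n\mathcal A_n$ therefore has outer measure at most $2L^{-1/600}\le K^{-1/700}$. **From now on, fix $a\in\bigcap_n\mathcal A_n$ and write $F=F_a$.**

## 7. Almost every orbit expands

Let $B_n\subset M$ be the set of $n$-bad points. On a horizontal circle parametrised by $u=x$, condition (S) holds by (11). By Lemma 5, $B_n$ meets every horizontal circle in measure at most $L^{-n/500}$. In particular, the set
$$G=\{x:\ (x,0)\text{ is $n$-good for all }n\}$$
has measure at least $1/2$.

Call $z$ *expanding* if $|w_n|\ge L^{0.99n}$ for all large $n$.

**Proposition 7.** *Almost every $z\in M$ has an expanding iterate.*

*Proof.* Call $z$ *stalled* if $t_{i+1}>N(t_i+1)$ for some record $t_i$. In that case put $T(z)=t_i+1$ for the first such record.

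A point that is neither stalled nor expanding lies in infinitely many $B_n$. By Borel–Cantelli these points form a null set, and so do their preimages. It remains to treat the points all of whose iterates are stalled.

Let $z$ be such a point, with $T=T(z)$ and $T'=T(F^Tz)$. By (9), $z\in B_{NT}$. The state at time $T-1$ is $(N-1)T$-critical, so $F^Tz$ is $(N-1)T$-good. By (10), $F^Tz$ is not $2T'$-good. Hence $T'\ge NT/3$.

Define $n_0=0$, $T_l=T(F^{n_l}z)$ and $n_{l+1}=n_l+T_l$. For $l\ge1$ we get $n_l\le2T_{l-1}\le6T_l/N$ and $F^{n_l}z\in B_{NT_l}$. So for infinitely many $n$,
$$z\in F^{-n}\Big(\bigcup_{k\ge N^2n/6}B_k\Big).$$
Since $F$ is injective and $|\det DF|\ge b^p$, this set has area at most
$$4b^{-pn}L^{-N^2n/3000}\le4L^{(20p(N+1)-N^2/3000)\,n}.$$
For large $N$ these areas are summable, and Borel–Cantelli applies again. ∎

## 8. The SRB measure

### Stable leaves

The solutions of $dx/dy=\sigma(x,y,a)$ foliate $M$. Let $\Lambda_x$ be the leaf through $(x,0)$. Call it *good* if $x\in G$.

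**Lemma 8.** *Let $x\in G$, $z=(x,0)$ and $z'\in\Lambda_x$. For all $n\ge1$,*
$$|w_n(z')-w_n(z)|\le\tfrac12|w_n(z)|,\qquad |z'_n-z_n|\le\gamma^n .$$

*Proof.* Suppose the first inequality holds on the whole leaf up to time $n$, as it does for $n=0$. Integrating the bound of Lemma 2 along the leaf gives the second inequality up to time $n$.

It follows that $\|A'_j-A_j\|\le2L\gamma^{\max(j,1)}$ for $j\le n$. For $j=0$ this uses $|x'-x|\le\gamma$ and $\|\partial_yDF\|\le b$. Now
$$w_{n+1}(z')-w_{n+1}(z)=\sum_{j=0}^nDF^{n-j}(z_{j+1})\,(A'_j-A_j)\,w_j(z').$$
By Lemma 1, this has norm at most $|w_{n+1}(z)|\sum_j2L^{j+1}\gamma^{\max(j,1)}\le\frac12|w_{n+1}(z)|$. ∎

Lemma 1 also gives $|w_n|\le\|DF^n\|\le2|w_n|$ on good leaves. So if one point of a good leaf has an asymptotic distribution and a Lyapunov exponent, then all its points share them. The exponent is at least $0.99\log L$.

### Full curves

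A *full curve* $\Gamma$ is the graph of a $1$-Lipschitz function $[0,2]\to[-1,1]$, projected to $M$. Let $m_\Gamma$ be the image on $\Gamma$ of Lebesgue measure on $[0,2]$. Full curves form a compact space in the uniform topology, and $\Gamma\mapsto m_\Gamma$ is continuous.

Since $\|\sigma\|_*\le\gamma$, every leaf meets every full curve. By Gronwall's inequality, sliding along leaves from $\Gamma$ to $\{y=0\}$ is $2$-bi-Lipschitz in the lifted $x$-coordinate. So it preserves null sets in both directions, and the good leaves have $m_\Gamma$-measure at least $1/4$.

Call $t\ge1$ a *hyperbolic time* of $z=(x,y)$ if $|w_j|\le L^{2(j-t)/3}|w_t|$ for all $j\le t$. The running maximum of $\log_L|w_j|-2j/3$ increases only at hyperbolic times, and by at most $1/3$ each time. So if $|w_n|\ge L^{0.99n}$, there are at least $0.9n$ hyperbolic times in $[1,n]$.

A hyperbolic time is a record, say $t=t_i$. For $l<i$,
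$$W_l/r_l=W_l^2L^{q_l}/W_{l+1}\le W_l^2L^{t-t_l}/W_i\le W_iL^{-(t-t_l)/3}.$$
Hence Lemma 4 applies with $V=(1,0,0)$ and $\ell=\pm8/W_i$. It gives
$$W_i/4\le|\dot x_t|\le4W_i,\qquad|\dot y_t|\le b|\dot z_{t-1}|\le4bW_i .$$
So $z$ lies in a horizontal interval $J$, with $1/(2W_i)\le|J|\le8/W_i$, such that $\Gamma=F^tJ$ is a full curve. Writing $m_J$ for length on $J$, we have
$$F^t_*m_J\ge\frac{|J|}{32}\,m_\Gamma,\qquad \operatorname{diam}F^{-j}\Gamma\le32L^{-2j/3}\quad(j\le t).\tag{14}$$

### Construction of the measure

Let $m_0$ be length on $\{y=0\}$. Let $H_t$ be the set of points of this circle for which $t$ is a hyperbolic time. Since $|G|\ge1/2$, we have $\sum_{t\le n}|H_t|\ge n/3$.

For each $t$, Vitali's lemma gives a finite disjoint family $\mathcal J_t$ of the intervals above, with total length at least $|H_t|/5$. Put
$$\mu_n=\frac1n\sum_{t=1}^nF^t_*m_0,\qquad Q_n=\frac1{32n}\sum_{t=1}^n\sum_{J\in\mathcal J_t}|J|\,\delta_{F^tJ}.$$
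Here $Q_n$ is a measure on the space of full curves, with mass between $1/480$ and $1/32$. By (14), $\mu_n\ge\int m_\Gamma\,dQ_n$. Along a subsequence we obtain an invariant probability $\mu$ and a measure $Q\ne0$ with
$$\mu\ge\mu':=\int m_\Gamma\,dQ(\Gamma).$$

For fixed $j$, the curves with $\Gamma\subset F^jM$ and $\operatorname{diam}F^{-j}\Gamma\le32L^{-2j/3}$ form a closed set. Its complement has $Q_n$-mass at most $j/n$. So $Q$-almost every $\Gamma$ satisfies these conditions for all $j$. We call such curves *backward contracted*.

For an ergodic measure $\nu$ with top exponent $\chi(\nu)$, let $B(\nu)$ be the set of $z\in M$ that are generic for $\nu$ and satisfy $\frac1n\log\|DF^n(z)\|\to\chi(\nu)$. Then $F^{-1}B(\nu)=B(\nu)$.

By ergodic decomposition and the theorems of Birkhoff and Oseledets, $\mu$-almost every $z$ lies in $B(\nu_z)$ for an ergodic measure $\nu_z$. Moreover, $\nu_z$ is also the asymptotic distribution of the backward orbit of $z$. Points of a backward contracted curve share their backward distribution. So for $Q$-almost every $\Gamma$, there is a single measure $\nu_\Gamma$ such that $m_\Gamma$-almost every point lies in $B(\nu_\Gamma)$.

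Sliding along leaves and using Lemma 8, we find that $B(\nu_\Gamma)$ contains $\Lambda_x$ for almost every $x\in G$. Therefore $\nu_\Gamma=\nu$ does not depend on $\Gamma$, and $\chi(\nu)\ge0.99\log L\ge0.99\log K$. Writing $B=B(\nu)$, we also get
$$m_\Gamma(B)\ge1/4\qquad\text{for every full curve }\Gamma.\tag{15}$$

### The basin has full area

Suppose that $M\setminus B$ has positive area. By invariance and Proposition 7, the expanding points outside $B$ have positive area. By Fubini's theorem and Lebesgue's density theorem, one of them is a density point of $M\setminus B$ on its horizontal circle.

This point has infinitely many hyperbolic times, and the corresponding intervals $J$ shrink to it. By (14) and (15), $B$ fills at least $1/128$ of each $J$. This is a contradiction.

### The measure is SRB, and it is the only one

The restriction $\mu|_B$ is invariant and carried by $\nu$-generic points, so it equals $\mu(B)\nu$. Since $\mu'$ is carried by $B$, we get $\mu'\le\nu$. In particular, the support of $\nu$ contains a full curve and so projects onto $\mathbb T$.

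As $|\det DF|<1$, the second exponent of $\nu$ is negative, and (F1) applies. Suppose the unstable conditional measures of $\nu$ had a singular part. Then some Borel set $S$ with $\nu(S)>0$, consisting of points as in (F1), would meet every unstable manifold in zero length. The set $S'=\bigcup_{n\in\mathbb Z}F^nS$ has the same property, and $\nu(S')=1$ by ergodicity. Since $0\ne\mu'\le\nu$, some backward contracted $\Gamma$ has $m_\Gamma(S')>0$. But $\Gamma\subset W^u(z)$ for any $z\in\Gamma\cap S'$, which is a contradiction. So $\nu$ is SRB, and by (F2) its conditional measures are equivalent to arc length.

Any ergodic SRB measure in $M$ also has a negative second exponent. By (F3) its generic points have positive area, so they meet $B$, and the measure equals $\nu$. By (F2), $\nu$ is the only SRB measure. This proves Theorem 2, and with it Theorem 1. ∎
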